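\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[all]{xy}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gl}{\gamma_2^{Lip}}
\newcommand{\xpx}{X_1\times\dots\times X_n}

\newtheorem*{theoA}{Grothendieck Type Theorem}
\newtheorem*{theoB}{Kwapie\'n Type Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title[Grothendieck and Kwapie\'n Theorems for Multilinear Operators]{Grothendieck and Kwapie\'n Factorization Theorems for Multilinear Operators}
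\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove multilinear versions, in every degree, of the factorization theorems of Grothendieck, Kwapie\'n and Maurey. Let $X_1,\dots,X_n$ be $C(K)$ spaces or $L_p$ spaces with $p\geq 2$, and let $Y$ have cotype $2$. Then every bounded multilinear operator from $\xpx$ to $Y$, regarded as a Lipschitz map on the cone of decomposable tensors, factors through a subset of a Hilbert space. The same holds when the $X_i$ are $C^*$-algebras or $2$-uniformly smooth spaces and $Y=L_q$, $1\leq q\leq 2$. The first factor cannot in general be taken multilinear. We also show that every polynomial from a $C^*$-algebra to $\ell_1$ is, on the unit ball, the product of two Lipschitz maps into $\ell_2$. The main tool is a dimension-free Lipschitz regularization of Hilbert-valued functions by means of Hardy martingales.
\end{abstract}
\maketitle

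\section{Introduction}

Factorization through a Hilbert space owes much of its importance to a few theorems which assert that, between suitable spaces, \emph{every} linear operator factors. Grothendieck \cite{Gro} proved this for operators from $C(K)$ to $L_1$, Kwapie\'n \cite{Kw} for operators from a space of type $2$ to a space of cotype $2$, and Maurey \cite{Mau} for operators from $C(K)$ to a space of cotype $2$. Accounts of these results and of their applications can be found in \cite{DJT,Pis}.

It has been difficult to carry these theorems beyond linear maps. For Lipschitz maps the problem goes back to Johnson and Lindenstrauss \cite{JL}. Ding, Lee and Peres \cite{DLP} obtained a version of Kwapie\'n's theorem that controls one scale at a time. However, Naor and Young \cite{NY} constructed, for each $2<p<\infty$, a Lipschitz map from $\ell_p$ to $\ell_1$ that does not factor through a subset of a Hilbert space. On the multilinear side, the natural trilinear form of Grothendieck's inequality is false \cite{Var}. The multilinear extensions that we know of, such as \cite{AF,Blei,BPV,NSS}, concern special forms or summability properties.

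Fern\'andez-Unzueta and Garc\'ia-Hern\'andez \cite{FG} began the study of multilinear operators factoring through Hilbert spaces. A bounded multilinear operator $T:\xpx\to Y$ induces a Lipschitz map $f_T$ on the Segre cone $\Sigma$ of decomposable tensors, endowed with the projective metric. They consider factorizations
\begin{equation}\label{diagram}
\begin{array}{c}
\xymatrix{
\Sigma\ar[dr]_{A}\ar[rr]^-{f_T} & & Y\\
 & M\subset H\ar[ur]_B &
}
\end{array}
\end{equation}
where $H$ is a Hilbert space and $A$, $B$ are Lipschitz. The infimum of $Lip(A)Lip(B)$ is the norm $\gl(f_T)$ of Ch\'avez-Dom\'inguez \cite{CD}. If $A$ can be chosen to come from a multilinear operator, then $T$ belongs to the class $\Gamma$ of \cite{FG}. That paper characterizes $\Gamma$ by an inequality on finite sequences, which in the linear case is the first step towards the theorems above. Here we prove multilinear versions of the theorems themselves.

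\begin{theoA}
Let $X_i$ be an $\mathcal{L}_{p_i}$-space with $2\leq p_i\leq\infty$, for $1\leq i\leq n$, and let $Y$ have cotype $2$. Then every bounded multilinear operator $T:\xpx\to Y$ admits a factorization \eqref{diagram}, and $\gl(f_T)\leq C\|T\|$.
\end{theoA}

\begin{theoB}
Let each $X_i$ be a $2$-uniformly smooth space or a $C^*$-algebra, and let $1\leq q\leq 2$. Then every bounded multilinear operator $T:\xpx\to L_q$ admits a factorization \eqref{diagram}, and $\gl(f_T)\leq C\|T\|$.
\end{theoB}

These are Theorems \ref{grothendieck} and \ref{kwapien}. For $n=1$ they follow from the classical results, which we use. For $n\geq2$ they appear to be new already for bilinear operators $c_0\times c_0\to\ell_1$ and $\ell_6\times\ell_6\to\ell_{3/2}$.

The Lipschitz formulation is forced. In Section \ref{sec:def} we exhibit bilinear operators $L_\infty\times L_\infty\to L_1$ and $\ell_3\times\ell_3\to\ell_{3/2}$ which are not in $\Gamma$. Thus neither theorem holds with $A$ multilinear. As a by-product, the two questions of \cite[Sec.~2.2]{FG} have negative answers.

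The proofs apply to polynomials and give explicit factorizations. If $P$ is a polynomial from $C(K)$ to a space of cotype $2$, there are measures $\mu_x$ of mass at most one, depending on $x$ in a Lipschitz way for the Hellinger distance, such that
$$\|P(x)-P(y)\|\leq C\|P\|\,\|x-y\|_{L_2(\mu_x)}\qquad\forall\,x,y\in B_{C(K)}.$$
A polynomial from a $C^*$-algebra to $\ell_1$ is, on the unit ball, the coordinatewise product of two Lipschitz maps into $\ell_2$. We also treat bounded holomorphic maps. We do not reach arbitrary pairs of spaces of type $2$ and cotype $2$: in both theorems one side has an $L_p$ structure.

The idea of the proofs is the following. At each point $x$ there is a weight, namely a Pietsch measure or a change of density, that controls the increments of $T$ at $x$. The difficulty is to choose it as a Lipschitz function of $x$, independently of the dimension. We start from an arbitrary choice and average it. Theorem \ref{averaging} shows that \emph{every} bounded continuous Hilbert-valued function on a $C^*$-algebra, or on a $2$-uniformly smooth space, becomes Lipschitz after averaging along suitable Hardy martingales. Lemma \ref{outer} shows that such averages preserve the weights.

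Several ingredients are borrowed. The duality between Lipschitz problems and reversible Markov chains is due to Ball \cite{Ball}. Reading a path both forwards and backwards as a martingale comes from \cite{LZ,NPSS}. We use Hardy martingales \cite{Gar}, Parrott's completion of operator matrices \cite{Par}, bounded products in the spirit of Rudin, Shapiro and Fournier \cite{Fou}, and truncation by outer functions as in \cite{Bou}.

The plan of the paper is as follows. Section \ref{sec:def} contains the examples and a lemma on the Segre cone. Section \ref{sec:av} is devoted to the averaging theorem. The two main results are proved in Sections \ref{sec:gro} and \ref{sec:kwa}. Section \ref{sec:pol} deals with polynomials and holomorphic maps.

\subsection{Notation and Preliminaries}

The closed unit ball and the unit sphere of $X$ are $B_X$ and $S_X$. Products carry the maximum norm. For $x=(x^1,\dots,x^n)$ we put $\otimes x=x^1\otimes\dots\otimes x^n$, so that $\Sigma=\{\otimes x\}$ and $f_T(\otimes x)=T(x)$. The injective and projective norms are $\varepsilon\leq\pi$. Products of vectors in $\CC^N$ are taken coordinatewise, and $d\zeta$ is the Haar probability on the circle $\TT$. The value of a constant $C$ may change from line to line.

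Polynomials are continuous but not necessarily homogeneous, and $\|P\|=\sup_{B_X}\|P(x)\|$. An $n$-linear operator is a polynomial of degree $n$ on the product. Over $\CC$, the maximum principle gives, for $P$ of degree at most $d$,
\begin{equation}\label{growth}
\|P(tz)\|\leq t^d\sup_{|\zeta|=1}\|P(\zeta z)\|\qquad (t\geq1).
\end{equation}

A space is an $\mathcal{L}_p$-space if, for some $\lambda$, each finite dimensional subspace lies in one that is $\lambda$-isomorphic to some $\ell_p^N$. The spaces $L_p$, and $C(K)$ and $c_0$ for $p=\infty$, are examples. We call $E$ \emph{$2$-uniformly smooth with constant $\beta$} if it has a norm $\|\cdot\|\leq\|\cdot\|'\leq\beta\|\cdot\|$ such that
$$\|x+y\|'^2+\|x-y\|'^2\leq 2\|x\|'^2+2\beta^2\|y\|'^2.$$
This class is stable under finite products. It contains $L_p$ and the Schatten classes $S_p$ for $2\leq p<\infty$.

We will use the following known facts.
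\begin{itemize}
\item[(F1)] If $Y$ has cotype $2$, there is $K$, depending only on the cotype constant $C_2(Y)$, with the following property. If $R:(\ell_\infty^N)^l\to Y$ is $l$-linear and $\sum_k|g^k_j|^2\leq1$ for all $j$, then
$$\sum_{k_1,\dots,k_l}\|R(g^{k_1},\dots,g^{k_l})\|^2\leq K^{2l}\|R\|^2.$$
For $l=1$ this is Maurey's theorem \cite[Ch.~11]{DJT}. The general case \cite{BPV} follows by induction, because $C_2(\ell_2(Y))=C_2(Y)$.
\item[(F2)] Let $(d_t)$ be martingale differences in a $2$-uniformly smooth space with constant $\beta$, and suppose $\sum_t\|d_t\|_\infty^2\leq 1$. Then $\EE\|\sum_t d_t\|^k\leq C(k,\beta)$ for every $k\geq1$ \cite[Th.~3.5]{Pin}.
\item[(F3)] If $Z_k\geq0$ are independent and $r\geq1$, then $\EE(\sum Z_k)^r\leq C_r\big((\sum\EE Z_k)^r+\sum\EE Z_k^r\big)$ \cite{Ros}.
\item[(F4)] The dual of a $C^*$-algebra has cotype $2$ with an absolute constant \cite{TJ}. A $2$-uniformly smooth space has type $2$, so its dual has cotype $2$, with a constant depending only on $\beta$.
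\end{itemize}

Complexification preserves the classes of $\mathcal{L}_p$-spaces, of $2$-uniformly smooth spaces and of spaces of cotype $2$. It multiplies the norm of a polynomial by at most a constant depending on the degree, and factorizations can be restricted to the real points. We therefore give the proofs of the theorems for complex scalars.

\section{Definition, Examples and the Segre Cone}\label{sec:def}

The following reformulation of \eqref{diagram} is convenient.

\begin{definition}
Let $f$ be a map from a metric space $(M,d)$ to a Banach space. Then $\gl(f)$ is the infimum of the constants $C$ for which there is a map $F$ from $M$ to a Hilbert space with
$$\|f(x)-f(y)\|\leq\|F(x)-F(y)\|\leq C\,d(x,y)\qquad\forall\,x,y\in M.$$
\end{definition}

Ultraproducts of Hilbert spaces are Hilbert spaces. Hence $\gl(f)$ is the supremum of $\gl(f|_V)$ over the finite sets $V\subset M$.

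\subsection{Examples}

If a bilinear operator $T$ is in $\Gamma$, then $B(0)=0$ in its factorization. After rescaling we get a bounded Hilbert-valued bilinear operator $A$ with
\begin{equation}\label{dominated}
\|T(x,y)\|\leq\|A(x,y)\|\qquad\forall\,x,y.
\end{equation}
We give two operators, covered by our theorems, for which no such $A$ exists. Below, $\epsilon_j$ and $\epsilon_l'$ are independent random signs.

\subsection*{The Pointwise Product}

Let $T:\ell_3\times\ell_3\to\ell_{3/2}$ be given by $T(x,y)=xy$. Assume \eqref{dominated} and put $\alpha_{jl}=\|A(e_j,e_l)\|^2$. For a set $I$ of $m$ indices, averaging over $x=\sum_I\epsilon_je_j$ and $y=\sum_I\epsilon'_le_l$ gives
$$m^{4/3}\leq\sum_{j,l\in I}\alpha_{jl}\leq\|A\|^2m^{4/3}.$$
Average the first inequality over the $m$-element subsets of $\{1,\dots,N\}$, and use the second one for singletons and for $\{1,\dots,N\}$. We obtain $m^{4/3}\leq\|A\|^2(m+m^2N^{-2/3})$. This is impossible when $m=N^{2/3}$ is large.

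\subsection*{An Operator from $L_\infty\times L_\infty$ to $L_1$}

Let $\xi_j$ be independent standard symmetric $3/2$-stable variables, and let $r_j=\operatorname{sign}\xi_j$. The $r_j$ are orthonormal and the $\xi_j$ span $\ell_{3/2}$ in $L_1$. By H\"older's inequality,
$$T(x,y)=\big(\EE[xr_j]\,\EE[y\xi_j]\big)_{j\geq1}$$
is bounded from $L_\infty\times L_\infty$ to $\ell_{6/5}$, which embeds in $L_1$.

Assume \eqref{dominated}. By the little Grothendieck theorem there are states $\lambda_j$ on $L_\infty$ with $\|A(r_j,y)\|^2\leq2\|A\|^2\lambda_j(|y|^2)$. The probability $\rho_k$ of the event $\{2^k\leq|\xi_j|<2^{k+1}\}$ is of order $2^{-3k/2}$. Fix $K$ so large that $\rho_k\leq1/K$ for $K<k\leq2K$. Let $\Omega_0$ be the event that, for each such $k$, at most $2N\rho_k$ indices $j\leq N$ satisfy $2^k\leq|\xi_j|<2^{k+1}$. Put
$$\Omega_{jk}=\Omega_0\cap\{2^k\leq|\xi_j|<2^{k+1}\}.$$
For large $N$, the law of large numbers gives $\PP(\Omega_{jk})\geq\rho_k/2$. For fixed $j$ these sets are disjoint, so we can fix $k$ with $\sum_{j\leq N}\lambda_j(1_{\Omega_{jk}})\leq N/K$. Moreover, $\sum_{l\leq N}\lambda_j(1_{\Omega_{lk}})\leq2N\rho_k$ for every $j$.

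Choose $m$ with $1/K\leq m\rho_k\leq2/K$. For an $m$-element set $I\subset\{1,\dots,N\}$ take $x=\sum_I\epsilon_jr_j$ and $y=\sum_I\epsilon'_lr_l1_{\Omega_{lk}}$. The signs $r_l$ are independent of the moduli $|\xi_j|$. Hence $|\EE[y\xi_j]|\geq2^{k-1}\rho_k\geq c\rho_k^{1/3}$ for $j\in I$, with an absolute $c>0$. Averaging the square of \eqref{dominated} over the signs and over $I$, we get
$$c^2m^{5/3}\rho_k^{2/3}\leq2\|A\|^2\Big(\frac mK+2m^2\rho_k\Big)\leq\frac{10\,m}{K}\|A\|^2.$$
Thus $\|A\|^2\geq c^2K^{1/3}/10$ for all large $K$, a contradiction.

\subsection{Passing to the Segre Cone}

Our factorizations will be built on $\xpx$. The next lemma transfers them to $\Sigma$. The group $\GG=\{\omega\in\TT^n:\omega_1\cdots\omega_n=1\}$ acts by $\omega x=(\omega_1x^1,\dots,\omega_nx^n)$, and $T(\omega x)=T(x)$. Put $\cS=S_{X_1}\times\dots\times S_{X_n}$.

\begin{lemma}\label{segre}
Let $\|T\|\leq1$. Let $u_0,\dots,u_n$ be $K$-Lipschitz maps from $\cS$ to Hilbert spaces, bounded by $K$. Suppose that $u_0(\omega x)=u_0(x)$ and $u_i(\omega x)=\omega_iu_i(x)$ for $\omega\in\GG$ and $i\geq1$, and that
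$$\|T(x)-T(y)\|\leq\sum_{i=0}^n\|u_i(x)-u_i(y)\|\qquad\forall\,x,y\in\cS.$$
Then $\gl(f_T)\leq C(n,K)$, even if $\Sigma$ is given the injective metric.
\end{lemma}

\begin{proof}
For unit vectors $e,e'$ of a Hilbert space and $s,t\geq0$ we have
\begin{equation}\label{polar}
\|se-te'\|^2=(s-t)^2+st\|e-e'\|^2.
\end{equation}
Given $v=(v_1,\dots,v_n)$, write $v_i=\|v_i\|\hat v_i$ with $\|\hat v_i\|=1$, and put $\rho(v)=\min_i\|v_i\|$. Using Hilbert tensor products, define $\Psi=(\Psi_0,\dots,\Psi_n)$ by
$$\Psi_0(v)=\rho(v)\,\hat v_1\otimes\dots\otimes\hat v_n,\qquad\Psi_i(v)=\|v_i\|\,\hat v_i\otimes\overline{\hat v_i}.$$
This map is $\GG$-invariant. By \eqref{polar}, $\|\Psi_i(v)-\Psi_i(w)\|\leq2\sum_k\|v_k-w_k\|$ for $0\leq i\leq n$.

Conversely, let $\eta=\|\Psi(v)-\Psi(w)\|$. Choose $\omega_i\in\TT$ with $c_i=\langle\hat v_i,\omega_i\hat w_i\rangle\geq0$. Since $2-2c_i\leq2-2c_i^2$, identity \eqref{polar} gives $\|v_i-\omega_iw_i\|\leq\|\Psi_i(v)-\Psi_i(w)\|\leq\eta$. With $\chi=\omega_1\cdots\omega_n$ it follows that
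$$|\chi-1|\rho(w)=\|\Psi_0(\omega w)-\Psi_0(w)\|\leq(2n+1)\eta.$$
Multiply $\omega_k$ by $\bar\chi$ for one index $k$ with $\|w_k\|=\rho(w)$. We obtain $\omega\in\GG$ with $\sum_i\|v_i-\omega_iw_i\|\leq(3n+1)\eta$. Consequently $F_0=(u_0,\Psi(u_1,\dots,u_n))$ is bounded, Lipschitz and $\GG$-invariant, and
$$\|T(x)-T(y)\|\leq(3n+2)\|F_0(x)-F_0(y)\|.$$

Now let $x,y\in\cS$ and $\eta=\varepsilon(\otimes x-\otimes y)$. Applying norming functionals of the $x^k$, $k\neq i$, we find a scalar $c_i$ with $\|x^i-c_iy^i\|\leq\eta$. Hence $\|x^i-\omega_iy^i\|\leq2\eta$ for some $\omega_i\in\TT$. As before, $|\omega_1\cdots\omega_n-1|\leq(2n+1)\eta$. Adjusting $\omega_1$ gives $\omega\in\GG$ with $\|x-\omega y\|\leq(2n+3)\eta$. Therefore $\|F_0(x)-F_0(y)\|\leq C\eta$.

In particular, $F(s\,{\otimes}x)=s\,(1,F_0(x))$, for $s\geq0$ and $x\in\cS$, is well defined on $\Sigma$. Since $F_0$ is bounded, $\|F(s\,{\otimes}x)-F(t\,{\otimes}y)\|$ is equivalent to
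$$|s-t|+t\|F_0(x)-F_0(y)\|.$$
Up to constants, this quantity dominates $\|sT(x)-tT(y)\|$ and is dominated by $|s-t|+t\,\varepsilon(\otimes x-\otimes y)\leq3\,\varepsilon(s\,{\otimes}x-t\,{\otimes}y)$.
\end{proof}

\section{Averaging over Analytic Measures}\label{sec:av}

Let $X$ be a complex Banach space. A \emph{disc measure centered at $x$} is the image of $d\zeta$ under a map $\varphi$ which is continuous on the closed unit disc, holomorphic inside, and satisfies $\varphi(0)=x$.

\begin{definition}
Let $x=z_0,z_1,\dots,z_L$ be random vectors with values in a compact subset of $X$, adapted to a filtration $(\mathcal{F}_k)$. Suppose that the conditional law of $z_k$ given $\mathcal{F}_{k-1}$ is almost surely a disc measure centered at $z_{k-1}$. The law of $z_L$ is then called an analytic measure centered at $x$. The set of these laws is denoted by $\cM(x)$.
\end{definition}

The set $\cM(x)$ is convex, because constant steps are allowed and $\mathcal{F}_0$ need not be trivial.

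\begin{lemma}\label{outer}
Let $Q:X\times\CC^N\to Y$ be a polynomial and let $s>0$. For $\lambda\in\RR^N$ put
$$U(z,\lambda)=\sup\big\{\|Q(z,g)\|^s:|g_j|\leq e^{\lambda_j}\text{ for all }j\big\}.$$
Then $U(z,\cdot)$ is convex. If $m\in\cM(x)$ and $\lambda:X\to\RR^N$ is bounded and Borel, then
\begin{equation}\label{jensen}
U\Big(x,\int\lambda\,dm\Big)\leq\int U(z,\lambda(z))\,dm(z).
\end{equation}
\end{lemma}

\begin{proof}
The function $U$ is continuous. Let $\varphi$ be as above and let $\ell:\TT\to\RR^N$ be bounded and Borel. Let $O_j$ be the outer function with $|O_j|=e^{\ell_j}$ almost everywhere and $O_j(0)=\exp\int\ell_j\,d\zeta$. For $\|g\|_\infty\leq1$ and $y^*\in B_{Y^*}$, the function $\phi=y^*Q(\varphi,Og)$ belongs to $H^\infty$. Hence $|\phi(0)|^s\leq\int|\phi|^sd\zeta$. Taking suprema,
\begin{equation}\label{onestep}
U\Big(\varphi(0),\int\ell\,d\zeta\Big)\leq\int U(\varphi(\zeta),\ell(\zeta))\,d\zeta.
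\end{equation}
Constant maps $\varphi$ give the convexity.

Let $m$ be the law of $z_L$ and put $\lambda^k=\EE[\lambda(z_L)|\mathcal{F}_k]$. The conditional expectation of $\lambda^k$ given $\mathcal{F}_{k-1}$ and $z_k$ has the form $\Lambda(z_k)$, where $\Lambda$ is a bounded Borel function depending measurably on $\mathcal{F}_{k-1}$. Convexity and \eqref{onestep} give
$$\EE[U(z_k,\lambda^k)|\mathcal{F}_{k-1}]\geq\EE[U(z_k,\Lambda(z_k))|\mathcal{F}_{k-1}]\geq U(z_{k-1},\lambda^{k-1}).$$
Therefore $\EE U(z_L,\lambda^L)\geq\EE U(x,\lambda^0)\geq U(x,\EE\lambda^0)$.
\end{proof}

The next theorem is the core of the paper.

\begin{theorem}\label{averaging}
Let $X=\cA\times E$, where $\cA$ is a $C^*$-algebra and $E$ is $2$-uniformly smooth with constant $\beta$. Let $b$ be a continuous map from $X$ to the unit ball of a Hilbert space $H$, let $V\subset B_X$ be finite, and let $k\geq1$. There are measures $m_x\in\cM(x)$, $x\in V$, such that $\int(1+\|z\|)^kdm_x(z)\leq C(k,\beta)$ and
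$$\Big\|\int b\,dm_x-\int b\,dm_y\Big\|\leq4\|x-y\|\qquad\forall\,x,y\in V.$$
If $E=\{0\}$, the measures can be taken with support in $15B_X$.
\end{theorem}

\begin{proof}
After a dilation we may assume that $V\subset\frac12B_X$. We then look for Lipschitz constant $8$ and, if $E=\{0\}$, for supports in $\exp(2)B_X$.

Fix an integer $L$ such that $\delta=L^{-1/2}$ is smaller than all distances between distinct points of $V$. Cut each segment joining distinct points $x,y\in V$ into at most $2\|x-y\|/\delta$ pieces of length at most $\delta$. Let $\cE$ be the set of all pieces and $V'$ the set of their endpoints.

Call a family $m_x\in\cM(x)$, $x\in V'$, \emph{admissible} if it satisfies the moment bound and, when $E=\{0\}$, the support condition. The constant $C(k,\beta)$ is the one obtained in Step 3. For such a family put $a(x)=\int b\,dm_x$, and let $\nabla_ea$ be the difference of the values of $a$ at the endpoints of $e\in\cE$. It suffices to find an admissible family with $\|\nabla_ea\|\leq4\delta$ for all $e$.

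The vectors $t\in\RR^{\cE}$ that dominate $(\|\nabla_ea\|^2)_e$ for some admissible family form a convex set. If this set misses $\{t:\max_et_e<16\delta^2\}$, the two sets are separated by a probability on $\cE$. So it is enough to find, for each probability $\nu$ on $\cE$, an admissible family with
\begin{equation}\label{goal}
\sum_{e}\nu(e)\|\nabla_ea\|^2\leq14\delta^2.
\end{equation}

\emph{Step 1. A reversible chain.}
Write the endpoints of $e$ as $c_e\pm h_e/2$. For $\sigma=\pm1$ let $\kappa_\sigma(\zeta)=\frac34|\zeta-\sigma/2|^{-2}$ be the Poisson kernel at $\sigma/2$. Choose $(e,\sigma,\sigma',\zeta)\in\cE\times\{\pm1\}^2\times\TT$ with law
$$\nu(e)\,\frac{\kappa_\sigma(\zeta)\kappa_{\sigma'}(\zeta)}{2(\kappa_1(\zeta)+\kappa_{-1}(\zeta))}\,d\zeta,$$
and put
$$x=c_e+\tfrac\sigma2h_e,\qquad w=c_e+\zeta h_e,\qquad x'=c_e+\tfrac{\sigma'}2h_e.$$
The random step $(x,e,w,x')$ has the following properties.
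\begin{itemize}
\item[i)] Given $(e,w)$, the points $x$ and $x'$ are independent and identically distributed.
\item[ii)] Given $(x,e)$, the law of $w$ is a disc measure centered at $x$. Indeed, $\zeta$ then has law $\kappa_\sigma d\zeta$, which is the image of $d\zeta$ under a disc automorphism sending $0$ to $\sigma/2$.
\item[iii)] $\|w-x\|\leq\frac32\delta$ and $\|w-x'\|\leq\frac32\delta$.
\item[iv)] $\PP(x\neq x'\,|\,e)=3/10$, because $1/\kappa_1+1/\kappa_{-1}=10/3$ on $\TT$.
\end{itemize}
Let $\varpi$ be the law of $x$. Form the stationary path
$$x_0,\ (e_1,w_1),\ x_1,\ \dots,\ (e_L,w_L),\ x_L,$$
where $x_0$ has law $\varpi$ and, given the past, $(e_t,w_t,x_t)$ has the law of $(e,w,x')$ conditioned on $x=x_{t-1}$. By i), the reversed path has the same law. Also by i), the transition operator $\Pi$ of $(x_t)$ is self-adjoint on $L_2(\varpi)$ and satisfies $0\leq\Pi\leq I$.

\emph{Step 2. A function of the path that is analytic at both ends.}
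For $0\leq s\leq t\leq L$ we construct $\Phi_{s,t}\in X$ with $\Phi_{t,t}=x_t$ and
\begin{equation}\label{twosided}
\begin{aligned}
\Phi_{s,t+1}&=\Phi_{s,t}+R_{s,t}(w_{t+1}-x_t),\\
\Phi_{s-1,t}&=\Phi_{s,t}+R'_{s,t}(w_s-x_s).
\end{aligned}
\end{equation}
Here $R_{s,t}$ and $R'_{s,t}$ are bounded complex linear operators. They, and $\Phi_{s,t}$, depend only on the portion of the path from $x_s$ to $x_t$, and do so continuously. We treat the two components of $X$ separately, keeping the same letters.

In $E$ we take
$$\Phi_{s,t}=x_s+\sum_{l=s+1}^t(w_l-x_{l-1})=x_t+\sum_{l=s+1}^t(w_l-x_l).$$
Then \eqref{twosided} holds with identity operators.

In $\cA$ this sum may be very large, and we replace it by a product of $2\times2$ matrices over the unitization. For a contraction $x$ put $D_x=(1-x^*x)^{1/2}$. Since $xD_x=D_{x^*}x$, the matrix
$$J(x)=\begin{pmatrix}x&D_{x^*}\\D_x&-x^*\end{pmatrix}$$
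is unitary. Given a step $(x,e,w,x')$, put
$$\eta=D_{x^*}^{-1}(w-x),\qquad\eta'=(w-x')D_{x'}^{-1}.$$
As $\|x\|,\|x'\|\leq\frac12$, property iii) gives $\|\eta\|^2,\|\eta'\|^2\leq3\delta^2$. There are elements $u,v$ with
$$J(x)\begin{pmatrix}1\\\eta\end{pmatrix}=\begin{pmatrix}w\\v\end{pmatrix},\qquad\begin{pmatrix}1&\eta'\end{pmatrix}J(x')=\begin{pmatrix}w&u\end{pmatrix}.$$
Thus $w^*w+v^*v\leq1+3\delta^2$ and $ww^*+uu^*\leq1+3\delta^2$.

We complete this column and this row as in \cite{Par}. Put $\varrho=(1+4\delta^2)^{1/2}$ and $\tilde w=w/\varrho$, so that $\|\tilde w\|<1$. By the last two inequalities, $\tilde u=\varrho^{-1}D_{\tilde w^*}^{-1}u$ and $\tilde v=\varrho^{-1}vD_{\tilde w}^{-1}$ are contractions. Hence
$$G=\varrho\begin{pmatrix}1&0\\0&\tilde v\end{pmatrix}J(\tilde w)\begin{pmatrix}1&0\\0&\tilde u\end{pmatrix}=\begin{pmatrix}w&u\\v&*\end{pmatrix}$$
has norm at most $\varrho$. The first column of $J(x)^*G$ is $(1,\eta)^T$, and the first row of $GJ(x')^*$ is $(1,\eta')$.

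Let $G_t,\eta_t,\eta'_t$ correspond to the step $(x_{t-1},e_t,w_t,x_t)$. Put $W_{t,t}=J(x_t)$ and, for $s<t$,
$$W_{s,t}=G_{s+1}J(x_{s+1})^*G_{s+2}\cdots J(x_{t-1})^*G_t.$$
Then $W_{s,t+1}=W_{s,t}J(x_t)^*G_{t+1}$ and $W_{s-1,t}=G_sJ(x_s)^*W_{s,t}$. Let $\Phi_{s,t}$ be the $(1,1)$ entry of $W_{s,t}$. We obtain
$$\Phi_{s,t+1}=\Phi_{s,t}+(W_{s,t})_{12}\,\eta_{t+1},\qquad\Phi_{s-1,t}=\Phi_{s,t}+\eta'_s\,(W_{s,t})_{21},$$
which is \eqref{twosided}. These formulas show that $\Phi_{s,t}\in\cA$, since $\cA$ is an ideal in its unitization. Finally, $\|\Phi_{s,t}\|\leq\varrho^L\leq\exp(2)$.

\emph{Step 3. The measures.}
Put $\Phi=\Phi_{0,L}$. Fix $0\leq r\leq L$ and a point $x$ with $\varpi(x)>0$. Condition on $x_r=x$ and consider the sequence
$$x=\Phi_{r,r},\ \Phi_{r,r+1},\ \dots,\ \Phi_{r,L},\ \Phi_{r-1,L},\ \dots,\ \Phi_{0,L}=\Phi.$$
At each stage take the $\sigma$-algebra generated by the portion of the path used so far and by the piece $e$ of the next step. In a forward step, $w_{t+1}-x_t$ is conditionally distributed according to a disc measure centered at $0$, by ii) and the Markov property. In a backward step the same holds for $w_s-x_s$, by reversibility. Hence \eqref{twosided} shows that the conditional law $m_{x,r}$ of $\Phi$ belongs to $\cM(x)$.

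The $\cA$-component of $\Phi$ has norm at most $\exp(2)$. The $E$-component is that of $x$ plus $L=\delta^{-2}$ martingale differences of norm at most $\frac32\delta$. By (F2), $m_{x,r}$ satisfies the moment bound with a constant depending only on $k$ and $\beta$. So
$$m_x=\frac1{L+1}\sum_{r=0}^Lm_{x,r}$$
defines an admissible family, if we take the Dirac mass at $x$ when $\varpi(x)=0$.

\emph{Step 4. The estimate.}
Here we use that the same vector $\Phi$ served for every $r$. In $L_2(\varpi;H)$ put $f=(I-\Pi)a$ and $\mathcal{D}=\langle a,f\rangle$. By iv),
$$\mathcal{D}=\frac12\,\EE\|a(x_0)-a(x_1)\|^2=\frac3{20}\sum_e\nu(e)\|\nabla_ea\|^2.$$
By the definition of $m_x$ and stationarity,
$$\mathcal{D}=\frac1{L+1}\,\EE\Big\langle b(\Phi),\sum_{r=0}^Lf(x_r)\Big\rangle.$$
For $0\leq t\leq1$ and each $r$ we have $(1-t)\sum_{r'=0}^Lt^{|r-r'|}\leq2$. The spectral theorem therefore gives
$$\EE\Big\|\sum_{r=0}^Lf(x_r)\Big\|^2=\sum_{r,r'}\big\langle\Pi^{|r-r'|}(I-\Pi)^2a,a\big\rangle\leq2(L+1)\mathcal{D}.$$
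Since $\|b\|\leq1$, the Cauchy--Schwarz inequality yields $\mathcal{D}^2\leq2\mathcal{D}/(L+1)$. Thus $\mathcal{D}\leq2\delta^2$, and \eqref{goal} follows.
\end{proof}

The theorem will be applied to maps into the compact convex set of \emph{weights}
$$\Delta_N=\big\{a\in\RR^N:\|a\|_2\leq1,\ a_j\geq(2N)^{-1/2}\text{ for all }j\big\}.$$
Call a subset of $\Delta_N$ \emph{square convex} if its image under $a\mapsto(a_j^2)_j$ is convex.

\begin{lemma}\label{selection}
For each $z\in X$ let $\Delta(z)\subset\Delta_N$ be square convex. Suppose that every point of $X$ has a neighborhood on which these sets have a common element. Then there is a continuous map $b$ with $b(z)\in\Delta(z)$ for all $z$.
\end{lemma}

\begin{proof}
Take a locally finite partition of unity $(\phi_\iota)$ subordinate to these neighborhoods, with corresponding common elements $a^\iota$. Put $b_j^2=\sum_\iota\phi_\iota\,(a^\iota_j)^2$.
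\end{proof}

\section{Grothendieck Type Theorem}\label{sec:gro}

Until Theorem \ref{grothendieck}, the space $Y$ has cotype $2$ and
$$X=\ell_{p_1}^{N_1}\times\dots\times\ell_{p_n}^{N_n}=\CC^N,\qquad2\leq p_i\leq\infty.$$
Let $I_i$ be the set of coordinates of the $i$-th factor. For $j\in I_i$ put $p(j)=p_i$ and $\theta_j=1-2/p_i\in[0,1]$. For $a\in\RR_+^N$ and $h\in X$ define, with $0^0=1$,
$$\Theta(a,h)=\sum_ja_j^{2\theta_j}|h_j|^2+\sum_{p(j)<\infty}|h_j|^{p(j)}.$$
This is a concave function of $(a_j^2)_j$. If $X=\ell_\infty^N$, it equals $\|ah\|_2^2$. Constants may depend on $n$, the $p_i$ and $C_2(Y)$, but never on $N$. Dependence on the degree $d\geq1$ is displayed.

We first prove a Pietsch type domination at a single point. A counterpart for scalar polynomials on the Boolean cube is the bound on fractional certificates in \cite{AB,ABK}.

\begin{proposition}\label{pietsch}
Let $Q:X\to Y$ be a polynomial of degree at most $d$ with $Q(0)=0$ and $\|Q\|\leq1$. There is $a\in\Delta_N$ such that $\|Q(h)\|^2\leq C^d\,\Theta(a,h)$ for all $h\in B_X$.
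\end{proposition}

\begin{proof}
Put $U(h)=\sup\{\|Q(g)\|^2:|g_j|\leq|h_j|\text{ for all }j\}$. By Lemma \ref{outer}, $\lambda\mapsto U(e^\lambda h)$ is convex. By \eqref{growth}, $U(th)\leq t^{2d}U(h)$ for $t\geq1$.

Suppose that $h^1,\dots,h^M$ are such that the vector $\sigma$ with $\sigma_j=(\sum_k|h^k_j|^2)^{1/2}$ lies in $B_X$. The polynomial $g\mapsto Q(\sigma g)$ has norm at most one on $\ell_\infty^N$. By the Cauchy inequalities and polarization, its part of degree $l$ comes from an $l$-linear operator of norm at most $e^l$. Apply (F1) to the vectors $h^k/\sigma$, with $0/0=0$, and sum over $1\leq l\leq d$. This gives $\sum_k\|Q(h^k)\|^2\leq C^d$. The hypothesis persists when the moduli of the coordinates decrease, so
\begin{equation}\label{discrete}
\sum_kU(h^k)\leq C^d.
\end{equation}

Now let $h$ be a random vector with finitely many values in $B_X$. Let $\tau$ be the maximum of $\EE\,\Theta(a,h)$ over the unit vectors $a\in\RR_+^N$. We claim that
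\begin{equation}\label{fractional}
\EE\,U(h)\leq C^d\tau.
\end{equation}
This is clear if $\tau=0$ or $\tau\geq1$. Otherwise choose an integer $M$ with $1\leq M\tau\leq2$, and independent copies $h^1,\dots,h^M$ of $h$. Put $s_j=\sum_k|h_j^k|^2$. For $j\in I_i$ let
$$S_j=s_j\quad\text{if }p_i=\infty,\qquad S_j=\|(s_l)_{l\in I_i}\|_{p_i/2}\quad\text{if }p_i<\infty.$$
In the first case, $\EE S_j\leq M\tau\leq2$. In the second case write $p=p_i$. Duality gives $\|(\EE|h_l|^2)_{l\in I_i}\|_{p/2}\leq\tau$, and we also have $\sum_{l\in I_i}\EE|h_l|^p\leq\tau$. So (F3) gives
$$\EE S_j^{p/2}\leq C\big((M\tau)^{p/2}+M\tau\big)\leq C.$$
In both cases $\EE S_j\leq C$. Removing $h^k$ from the sums lowers $S_j$ by at most one, and hence $\EE[S_j|h^k]\leq C$.

Put $\lambda_j=-\frac12\log(1+S_j)$. The vectors $e^\lambda h^k$ always satisfy the hypothesis of \eqref{discrete}. By Jensen's inequality $\EE[\lambda_j|h^k]\geq-\log C$, and by convexity
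$$\EE[U(e^\lambda h^k)|h^k]\geq U(h^k/C)\geq C^{-2d}U(h^k).$$
Summing over $k$ gives $M\,\EE U(h)\leq C^d$, which proves \eqref{fractional}.

The functions $\mu\mapsto C^d\Theta(\sqrt\mu,h)-\|Q(h)\|^2$, $h\in B_X$, are concave and continuous on the simplex of probability vectors. By \eqref{fractional}, each convex combination of them is nonnegative at some point. The minimax theorem provides one $\mu$ at which all of them are nonnegative. Take $a_j^2=(\mu_j+1/N)/2$ and double $C$.
\end{proof}

We now let the base point move.

\begin{theorem}\label{moving}
Let $P:X\to Y$ be a polynomial of degree at most $d$ with $\|P\|\leq1$. There is a $4$-Lipschitz map $a:B_X\to\Delta_N\subset\ell_2^N$ such that
\begin{equation}\label{domination}
\|P(x)-P(y)\|^2\leq C(d)\,\Theta(a(x),x-y)\qquad\forall\,x,y\in B_X.
\end{equation}
If $X=\ell_\infty^N$, one can take $C(d)=C^d$.
\end{theorem}

\begin{proof}
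Fix $z\in X$. By \eqref{growth}, Proposition \ref{pietsch} applies to the polynomial $h\mapsto\frac12(6+\|z\|)^{-d}(P(z+6h)-P(z))$. It gives $a\in\Delta_N$ with
\begin{equation}\label{local}
\|P(z+g)-P(z)\|^2\leq C^d(1+\|z\|)^{2d}\,\Theta(a,g)\qquad\text{whenever }\|g\|\leq6.
\end{equation}
We have $\Theta(a,g)\geq\|g\|^2/(2N)$, and the derivative of $P$ is uniformly continuous on bounded sets. So, after doubling $C$, the same $a$ serves on a neighborhood of $z$. The weights satisfying \eqref{local} form a square convex set. Lemma \ref{selection} gives a continuous $b:X\to\Delta_N$ such that \eqref{local} holds with $a=b(z)$.

Let $V\subset B_X$ be finite. Apply Theorem \ref{averaging} with $k=2d$, taking for $\cA$ the product of the factors with $p_i=\infty$. Then $a(x)=\int b\,dm_x$ lies in $\Delta_N$ and is $4$-Lipschitz on $V$.

Fix $x\in V$ and $y\in B_X$, and put $h=y-x$. We use Lemma \ref{outer} with $s=2$,
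$$Q(z,g)=P(z+gh)-P(z),\qquad\lambda_j(z)=1-\log^+\frac{b_j(z)}{a_j(x)}.$$
Since $\log^+t\leq t$, we have $\int\lambda_j\,dm_x\geq0$. So the left side of \eqref{jensen} is at least $\|P(y)-P(x)\|^2$.

On the other hand, $e^{\lambda_j(z)}=e\min\{1,a_j(x)/b_j(z)\}$. If $|g_j|\leq e^{\lambda_j(z)}$ for all $j$, then $\|gh\|\leq2e<6$ and
$$b_j(z)^{2\theta_j}|g_j|^2\leq e^2a_j(x)^{2\theta_j}.$$
Hence $\Theta(b(z),gh)\leq C\,\Theta(a(x),h)$. By \eqref{local}, the right side of \eqref{jensen} is at most
$$C^d\,\Theta(a(x),h)\int(1+\|z\|)^{2d}dm_x(z).$$
The integral is at most $C(d)$, and at most $16^{2d}$ if $X=\ell_\infty^N$. This proves \eqref{domination} for $x\in V$. The required conditions on $a$ are closed in the compact space $\Delta_N^{B_X}$, and any finitely many of them can be met. So all of them can be met.
\end{proof}

\begin{proposition}\label{coordinates}
Let $P$ and $a$ be as in Theorem \ref{moving}. Put $\alpha_j(x)=a_j(x)+|x_j|^{p(j)/2}$, omitting the second term if $p(j)=\infty$, and define
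$$u_0(x)=\alpha(x),\qquad u_i(x)=\big(\alpha_j(x)^{\theta_j}x_j\big)_{j\in I_i}\quad(1\leq i\leq n).$$
These $\ell_2$-valued maps on $B_X$ are $C$-Lipschitz and bounded by $C$, and
$$\|P(x)-P(y)\|\leq C\sqrt{C(d)}\,\sum_{i=0}^n\|u_i(x)-u_i(y)\|_2.$$
\end{proposition}

\begin{proof}
By the mean value theorem and H\"older's inequality, $x\mapsto(|x_j|^{p/2})_j$ is Lipschitz from $B_{\ell_p}$ to $\ell_2$. So $\alpha$ is bounded and Lipschitz. Note that $|x_j|\leq\alpha_j(x)^{1-\theta_j}$ and that
\begin{equation}\label{elementary}
(s^\theta-t^\theta)\,t^{1-\theta}\leq s-t\qquad(0<t\leq s,\ 0\leq\theta\leq1).
\end{equation}
Fix $x,y\in B_X$. Put $\gamma_j=\max\{\alpha_j(x),\alpha_j(y)\}$ and $\Lambda^2=\sum_j\gamma_j^{2\theta_j}|x_j-y_j|^2$. By \eqref{elementary},
$$\big|\alpha_j(x)^{\theta_j}x_j-\alpha_j(y)^{\theta_j}y_j-\gamma_j^{\theta_j}(x_j-y_j)\big|\leq|\alpha_j(x)-\alpha_j(y)|.$$
Thus, with $u=(u_1,\dots,u_n)$, the numbers $\|u(x)-u(y)\|_2$ and $\Lambda$ differ by at most $\|\alpha(x)-\alpha(y)\|_2$. H\"older's inequality gives $\Lambda\leq C\|x-y\|$. So $u$ is Lipschitz, and it is bounded because $u(0)=0$.

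If $p=p(j)<\infty$, then $|x_j-y_j|^{p-2}\leq(2\gamma_j^{2/p})^{p-2}=2^{p-2}\gamma_j^{2\theta_j}$. Therefore $\Theta(a(x),x-y)\leq C\Lambda^2$, and \eqref{domination} finishes the proof.
\end{proof}

\begin{theorem}\label{grothendieck}
Let $X_i$ be an $\mathcal{L}_{p_i}$-space with $2\leq p_i\leq\infty$, and let $Y$ have cotype $2$. Every bounded multilinear operator $T:\xpx\to Y$ satisfies $\gl(f_T)\leq C\|T\|$. The constant depends only on $n$, the $p_i$, the $\mathcal{L}_{p_i}$ constants and $C_2(Y)$.
\end{theorem}

\begin{proof}
We prove the estimate for the injective metric, which is smaller than the projective one and respects subspaces. Since $\gl$ is determined by finite sets, we may assume that $X_i=\ell_{p_i}^{N_i}$ and $\|T\|\leq1$.

Let $a$ be given by Theorem \ref{moving} for $P=T$. For each $\omega\in\GG$, the map $x\mapsto a(\omega x)$ also satisfies \eqref{domination}. By concavity, so does
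\begin{equation}\label{invariant}
\tilde a_j(x)=\Big(\int_\GG a_j(\omega x)^2\,d\omega\Big)^{1/2}.
\end{equation}
The map $\tilde a$ is $\GG$-invariant and $4$-Lipschitz. The maps $u_0,\dots,u_n$ built from $\tilde a$ in Proposition \ref{coordinates}, multiplied by a constant, satisfy the hypotheses of Lemma \ref{segre}.
\end{proof}

For both examples of Section \ref{sec:def} we now have $\gl(f_T)<\infty$ and $T\notin\Gamma$. The restrictions of the first one to $\ell_3^N\times\ell_3^N$ lie in $\Gamma$, with unbounded $\Gamma$ norms and bounded norms $\gl$. This answers Questions 1 and 2 of \cite{FG} in the negative.

\section{Kwapie\'n Type Theorem}\label{sec:kwa}

In this section the weights live on the range. Let $X=\cA\times E$ be as in Theorem \ref{averaging}, let $1\leq q\leq2$, and put $\theta=2/q-1$. Constants may depend on $\beta$, $q$ and $d$, but not on $N$.

We need Maurey's change of density \cite{Mau}: for every linear operator $v:X\to\ell_q^N$ there is $a\in\Delta_N$ with
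\begin{equation}\label{maurey}
\sum_ja_j^{-2\theta}|(vh)_j|^2\leq C\|v\|^2\|h\|^2\qquad\forall\,h\in X.
\end{equation}
Indeed, $X^*$ has cotype $2$ by (F4). Apply Proposition \ref{pietsch} to $v^*/\|v\|:\ell_{q'}^N\to X^*$, evaluate at $tg$, and let $t\to0$. This gives $\|v^*g\|^2\leq C\|v\|^2\sum_ja_j^{2\theta}|g_j|^2$, which is the dual form of \eqref{maurey}.

\begin{theorem}\label{riesz}
Let $P=(P_j):X\to\ell_q^N$ be a polynomial of degree at most $d$ with $\|P\|\leq1$. There is a $4$-Lipschitz map $a:B_X\to\Delta_N$ such that, for $x\in B_X$ and $h\in X$,
\begin{equation}\label{density}
\sum_ja_j(x)^{-2\theta}|P_j'(x)h|^2\leq C\|h\|^2,\qquad\max_j\,a_j(x)^{-1-\theta}|P_j(x)|\leq C.
\end{equation}
For any such $a$, the map $u=(a_j^{-\theta}P_j)_j:B_X\to\ell_2^N$ is $C$-Lipschitz and bounded by $C$, and
$$\|P(x)-P(y)\|_q\leq C\big(\|a(x)-a(y)\|_2+\|u(x)-u(y)\|_2\big).$$
\end{theorem}

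\begin{proof}
Fix $z\in X$. By \eqref{growth} and the Cauchy inequalities, $\|P(z)\|$ and $\|P'(z)\|$ are at most $C(1+\|z\|)^d$. Let $a'$ be given by \eqref{maurey} for $v=P'(z)$. Define $a\in\Delta_N$ by
$$a_j^2=\frac14(a_j')^2+\frac14\,\frac{|P_j(z)|^q}{\|P(z)\|_q^q}+\frac1{2N},$$
omitting the middle term if $P(z)=0$. Since $1+\theta=2/q$, this weight satisfies both inequalities \eqref{density} at the point $z$, with $C(1+\|z\|)^{2d}$ in place of $C$. After doubling $C$, it does so on a neighborhood of $z$. The weights with this property form a square convex set. Let $b$ be a continuous selection, given by Lemma \ref{selection}.

For a finite set $V\subset B_X$, take $m_x$ from Theorem \ref{averaging} with $k=2d$, and put $a(x)=\int b\,dm_x$. Let $\phi$ be a scalar polynomial, let $s>0$ and let $t\geq0$. Apply Lemma \ref{outer} to $Q(z,g)=g\phi(z)$, $g\in\CC$, and to $\lambda=-(t/s)\log b_j$. Since $\exp\int\log b_j\,dm_x\leq a_j(x)$, we get
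$$a_j(x)^{-t}|\phi(x)|^s\leq\int b_j(z)^{-t}|\phi(z)|^s\,dm_x(z).$$
Taking $\phi=P_j'(\cdot)h$, $s=2$, $t=2\theta$ and summing over $j$ gives the first inequality in \eqref{density} on $V$. Taking $\phi=P_j$, $s=1$, $t=1+\theta$ gives the second. As in Theorem \ref{moving}, compactness produces a map $a$ on all of $B_X$.

By \eqref{density}, $|u_j|\leq Ca_j$, so $u$ is bounded. Along a segment $x+th$ in $B_X$ the functions $a_j$ and $u_j$ are absolutely continuous, and almost everywhere
$$\Big|\frac{du_j}{dt}\Big|\leq a_j^{-\theta}|P_j'h|+C\Big|\frac{da_j}{dt}\Big|.$$
The $\ell_2$ norm of the right side is at most $C\|h\|$. So $u$ is $C$-Lipschitz.

Finally, put $\gamma_j=\max\{a_j(x),a_j(y)\}$. From $P_j=a_j^\theta u_j$, the bound $|u_j|\leq Ca_j$ and \eqref{elementary} we obtain
$$|P_j(x)-P_j(y)|\leq\gamma_j^\theta\big(|u_j(x)-u_j(y)|+C|a_j(x)-a_j(y)|\big).$$
Since $\|\gamma\|_2\leq\sqrt2$ and $1/q=\theta/2+1/2$, H\"older's inequality concludes the proof.
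\end{proof}

\begin{theorem}\label{kwapien}
Let each $X_i$ be a $C^*$-algebra or a $2$-uniformly smooth space, and let $1\leq q\leq2$. Every bounded multilinear operator $T:\xpx\to L_q(\mu)$ satisfies $\gl(f_T)\leq C\|T\|$. The constant depends only on $n$, $q$ and the smoothness constants.
\end{theorem}

\begin{proof}
Given a finite subset of $L_q(\mu)$, there is a linear contraction into some $\ell_q^N$ that shrinks its distances by at most a factor $2$. We may therefore assume that $T$ takes values in $\ell_q^N$ and that $\|T\|\leq1$.

The product of the $X_i$ has the form $\cA\times E$, so Theorem \ref{riesz} applies to $P=T$. For $\omega\in\GG$ we have $T(\omega x)=T(x)$ and $T'(\omega x)(\omega h)=T'(x)h$. Thus $x\mapsto a(\omega x)$ satisfies \eqref{density}. By square convexity, so does the invariant map $\tilde a$ of \eqref{invariant}. The corresponding map $u$ is also invariant. Apply Lemma \ref{segre} with $u_0=C(\tilde a,u)$ and $u_1=\dots=u_n=0$.
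\end{proof}

\section{Polynomials and Holomorphic Maps}\label{sec:pol}

For polynomials the natural domain is the unit ball, and Lemma \ref{segre} is not needed.

\begin{theorem}\label{polynomials}
Let $P:X\to Y$ be a polynomial of degree at most $d$. Assume one of the following:
\begin{itemize}
\item[i)] $X$ is an $\mathcal{L}_p$-space with $2\leq p\leq\infty$, and $Y$ has cotype $2$;
\item[ii)] $X$ is a $C^*$-algebra or is $2$-uniformly smooth, and $Y=L_q(\mu)$ with $1\leq q\leq2$.
\end{itemize}
Then $\gl(P|_{B_X})\leq C(X,Y,d)\|P\|$. In case i), with $p=\infty$ and complex scalars, the constant is at most $C(X,Y)^d$.
\end{theorem}

\begin{proof}
In case i), each finite subset of $B_X$ lies in $\iota(B_{\ell_p^N})$ for an embedding $\iota$ with $\|x\|\leq\|\iota x\|\leq\lambda\|x\|$. By \eqref{growth}, $\|P\iota\|\leq\lambda^d\|P\|$. Apply Proposition \ref{coordinates} to $P\iota$. In case ii), reduce to $\ell_q^N$ as above and apply Theorem \ref{riesz}.
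\end{proof}

The next two corollaries extend the two classical forms of Grothendieck's theorem: domination by a measure, and factorization through a diagonal operator. For a linear map the weight can be taken constant. Recall that the Hellinger distance between positive measures is $(\int(\sqrt{d\mu}-\sqrt{d\nu})^2)^{1/2}$.

\begin{corollary}
Let $Y$ have cotype $2$, and let $P:C(K)\to Y$ be a polynomial of degree at most $d$. There are positive Radon measures $\mu_x$ of mass at most one, $x\in B_{C(K)}$, such that $x\mapsto\mu_x$ is $4$-Lipschitz for the Hellinger distance and
$$\|P(x)-P(y)\|\leq C(Y,d)\|P\|\,\|x-y\|_{L_2(\mu_x)}\qquad\forall\,x,y\in B_{C(K)}.$$
\end{corollary}

\begin{proof}
There is a net of contractions $R:C(K)\to\ell_\infty^N$ and $\iota:\ell_\infty^N\to C(K)$ with $\iota Rx\to x$ for all $x$. Here $R$ is evaluation at distinct points $t_j$, and $\iota$ comes from a partition of unity. Apply Theorem \ref{moving} to $P\iota/\|P\|$. Let $\mu_x$ be the weak$^*$ limit of $\sum_ja_j(Rx)^2\delta_{t_j}$ along an ultrafilter refining the net. The domination passes to the limit. So does the Lipschitz bound, because the Hellinger distance is weak$^*$ lower semicontinuous.
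\end{proof}

\begin{corollary}
Let $X$ be a $C^*$-algebra or a $2$-uniformly smooth space, and let $P:X\to\ell_1$ be a polynomial. There are bounded Lipschitz maps $a,u:B_X\to\ell_2$ such that $P(x)=a(x)u(x)$ for all $x\in B_X$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{riesz} with $q=1$ to the first $N$ coordinates of $P$, and take coordinatewise limits along a free ultrafilter.
\end{proof}

\begin{corollary}
Let $X$ be a complex $\mathcal{L}_\infty$-space and let $Y$ have cotype $2$. There are $r>0$ and $C'<\infty$ such that every bounded holomorphic map $f$ from the open unit ball of $X$ to $Y$ satisfies $\gl(f|_{rB_X})\leq C'\|f\|_\infty$.
\end{corollary}

\begin{proof}
Let $\|f\|_\infty\leq1$. Write $f=\sum_dP_d$, where $P_d$ is $d$-homogeneous and $\|P_d\|\leq1$. By Theorem \ref{polynomials} and homogeneity, there are $C\geq1$ and Hilbert-valued maps $F_d$ on $rB_X$, with $F_d(0)=0$, such that
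$$\|P_d(x)-P_d(y)\|\leq\|F_d(x)-F_d(y)\|\leq C^dr^{d-1}\|x-y\|.$$
Take $r=1/(2C)$. Then $F=(2^{d/2}F_d)_{d\geq1}$ is $2C$-Lipschitz, and the Cauchy--Schwarz inequality gives $\|f(x)-f(y)\|\leq\|F(x)-F(y)\|$.
\end{proof}

Theorem \ref{averaging} needs no lattice structure, but Lemma \ref{outer} only handles scalar weights. For this reason the following questions remain open.

\textbf{Question 1:} Does Theorem \ref{kwapien} hold for $2$-uniformly smooth spaces $X_i$ and an arbitrary range of cotype $2$? Can smoothness be weakened to type $2$?

\textbf{Question 2:} If $\cA$ is a $C^*$-algebra and $T:\cA\times\cA\to\cA^*$ is bounded and bilinear, is $\gl(f_T)$ finite?

\end{document}
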